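# A power-flow approach to the $\mathcal{PT}$-breaking point of the Gaussian complex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schrödinger equation with the parity-time ($\mathcal{PT}$) symmetric potential $(V_0+iW_0x)e^{-x^2}$ is treated without a trial function. By following the transverse power flow into the complex plane, we prove that the whole spectrum is real at every depth when $|W_0|\le V_0/\sqrt2$, and that the constant $1/\sqrt2$ is sharp. For deep wells the $\mathcal{PT}$-breaking point is $V_0/\sqrt2+(C_*+o(1))V_0^{3/5}$, where $C_*>0$ is determined by the imaginary cubic oscillator. For shallow wells it stays bounded away from zero. Both laws correct the variational predictions.

## INTRODUCTION

Waveguides with balanced gain and loss realize the $\mathcal{PT}$-symmetric Hamiltonians of Bender and Boettcher [1,2]. Their basic characteristic is the $\mathcal{PT}$-breaking point, the gain at which exponentially growing modes first appear. For localized potentials it is known in special cases, such as the Scarf II potential solved by Ahmed [3].

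No such solution is available for the Gaussian potential $(V_0+iW_0x)e^{-x^2}$. Hu *et al.* [4] stated, citing the Scarf II result, that its spectrum is real for $W_0<V_0$. Hu, Liang, Cai, Lu, Guo and Hu [5] then estimated the breaking point with a variational ansatz. Ahmed *et al.* [6] studied exceptional points of decaying wells numerically. Boussekkine and Mecherout [7] proved reality for analytic wells, but only for small gain, in the semiclassical limit and in an energy window. We know of no proved threshold for the Gaussian potential.

More is known for polynomial potentials. Dorey, Dunning and Tateo [8] and Shin [9] proved reality for the imaginary cubic oscillator, and Giordanelli and Graf [10] recast the argument as a maximum principle for a ratio of solutions. Ramond [11] recently enlarged the range of linear terms for which reality is proved.

In this paper we adapt the idea of [8–10] to the Gaussian potential, which has continuous spectrum and lacks the rotation symmetry of the cubic. We replace that symmetry by two opposite power-flow inequalities, one at the origin and one at a complex critical point of the potential. This gives the sharp depth-independent condition for real spectrum (Theorems 1 and 2) and the law of the breaking point (Theorem 3).

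## MODEL

The beam obeys
$$
i\partial_zU+\partial_x^2U+q(x)U+\sigma|U|^2U=0,\qquad q=V+iW=(V_0+iW_0x)e^{-x^2}. \tag{1}
$$
We take $V_0\ge0$ and, after a reflection if necessary, $W_0\ge0$. A linear mode ($\sigma=0$) of the form $U=\psi(x)e^{ibz}$ satisfies
$$
\psi''+(q+E)\psi=0,\qquad E=-b=k^2. \tag{2}
$$
The spectrum of $\mathcal H=-\partial_x^2-q$ consists of $[0,\infty)$ and isolated eigenvalues. The $\mathcal{PT}$-breaking point is
$$
W_c(V_0)=\inf\{W_0\ge0:\ \mathcal H\text{ has a non-real eigenvalue}\}.
$$

We continue Eq. (2) to $\zeta=x+iy$. The right Jost solution is $\psi_+(\zeta,k)=e^{ik\zeta}m(\zeta,k)$, where
$$
m(\zeta,k)=1-\int_0^\infty\frac{e^{2ikr}-1}{2ik}\,q(\zeta+r)\,m(\zeta+r,k)\,dr. \tag{3}
$$
Since $q$ has Gaussian decay in every horizontal strip, iteration converges to an entire function of $\zeta,k,V_0,W_0$. For $\operatorname{Im}k\ge0$ it gives
$$
|m(\zeta,k)-1|\le\exp\Big(\int_0^\infty\min(r,|k|^{-1})\,|q(\zeta+r)|\,dr\Big)-1. \tag{4}
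$$
In particular, $m\to1$ and $m'\to0$ as $x\to+\infty$, uniformly in strips. The left Jost solution is $\psi_-(\zeta,k)=\overline{\psi_+(-\bar\zeta,-\bar k)}$. The Wronskian is
$$
D(k)=\psi_-\psi_+'-\psi_-'\psi_+=2ik+\int_{\mathbb R}qm\,dx,\qquad D(-\bar k)=\overline{D(k)}. \tag{5}
$$
Its zeros with $\operatorname{Im}k>0$ give the eigenvalues, with their algebraic multiplicities. Its nonzero real zeros are the spectral singularities.

We call $(V_0,W_0)$ *regular* if all zeros of $D$ in $\operatorname{Im}k\ge0$ are simple and lie on the imaginary axis. Regular points form an open set, because Eqs. (4) and (5) keep these zeros locally bounded and the symmetry keeps a simple imaginary zero imaginary. The point $(0,0)$, where $D=2ik$, is regular.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## POWER-FLOW METHOD

Let $W_0>0$ and $a=V_0/W_0$. The transverse power flow is $S=\operatorname{Im}(\bar\psi\psi')$. In the complex plane Eq. (2) gives
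$$
dS=-\operatorname{Im}(q+E)|\psi|^2\,dx-\big[|\psi'|^2+\operatorname{Re}(q+E)|\psi|^2\big]\,dy. \tag{6}
$$
This is the imaginary part of Hille's Green transform [12]. For real $\zeta$ and $E$ it is the Poynting theorem used in [5].

By symmetry it suffices to consider $k$ in the quadrant $Q=\{\operatorname{Re}k\ge0,\ \operatorname{Im}k\ge0\}$. For $k\in\partial Q$, we call a nonzero solution *admissible* if it is bounded as $x\to+\infty$, and write $S_\infty$ for the limit of $S$ as $x\to+\infty$, $y\to0$.

- For $k\in i[0,\infty)$, admissible solutions are multiples of $\psi_+$, and $S_\infty=0$.
- For $k>0$, every nonzero solution $c_+\psi_+(\zeta,k)+c_-\psi_+(\zeta,-k)$ is admissible, and $S_\infty=k(|c_+|^2-|c_-|^2)$.

For $k>0$ we use the solution $\chi_y(\zeta)=\psi_+(iy,-k)\psi_+(\zeta,k)-\psi_+(iy,k)\psi_+(\zeta,-k)$. It satisfies
$$
\chi_y(iy)=0,\qquad\chi_y'(iy)=2ik,\qquad S_\infty=k\big(|\psi_-(iy,k)|^2-|\psi_+(iy,k)|^2\big). \tag{7}
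$$

*Flow along the real axis.* For $\psi=\psi_+$ and $k\in Q$, Eq. (6) gives $S(0)\ge\int_0^\infty W|\psi_+|^2dx>0$. Hence
$$
\psi_+(0,k)\ne0\qquad(k\in Q). \tag{8}
$$
Let $\varphi$ solve Eq. (2) with $\varphi(0)=0$ and $\varphi'(0)=1$. Applying Eq. (6) to $\chi_0=2ik\varphi$ gives
$$
|\psi_+(0,k)|^2-|\psi_-(0,k)|^2=4k\int_0^\infty W|\varphi|^2dx>0\qquad(k>0). \tag{9}
$$

*Flow along a curve where $q$ is real.* Assume $a>1/\sqrt2$ and put
$$
y_0=\begin{cases}\tfrac12\big(a-\sqrt{a^2-2}\big),&a\ge\sqrt2,\\ a-1/\sqrt2,&a<\sqrt2.\end{cases}
$$
Then $a-y_0\ge1/\sqrt2$, and $2y(a-y)<1$ for $0<y<y_0$. For $x>0$ and $0<y\le y_0$ we have $q=|q|e^{-i\beta}$, with
$$
\beta=2xy-\arctan\frac{x}{a-y},\qquad\partial_x\log|q|=x\Big[\frac1{(a-y)^2+x^2}-2\Big]<0. \tag{10}
$$
As a function of $x\ge0$, $\beta$ is strictly convex, vanishes at $0$ and tends to $+\infty$. Its initial slope is $2y-1/(a-y)$. For $y<y_0$ it therefore has exactly one positive zero $s(y)$. This zero is simple, and $s(y)\to\infty$ as $y\to0$. We define $s(y_0)$ by continuity and set
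$$
\Gamma=\{s(y)+iy:\ 0<y\le y_0\}.
$$
If $a\ge\sqrt2$, the initial slope vanishes at $y_0$, so $\Gamma$ ends at $iy_0$.

On $\Gamma$ the potential is positive and tends to $0$ as $y\to0$. It increases with $y$, because the Cauchy–Riemann equations give $d\log q/dy=\beta_x+\beta_y^2/\beta_x>0$.

**Lemma 1.** *For $k\in\partial Q$, every admissible solution satisfies*
$$
S(\zeta_1)<S_\infty \tag{11}
$$
*at every point $\zeta_1\in\Gamma$.*

*Proof.* By Eq. (6), $S$ strictly decreases with $y$ on any arc of $\Gamma$ where $q+E>0$. This settles the case $E\ge0$.

Let $E=-\kappa^2<0$. If $q(\zeta_1)\le\kappa^2$, put $\zeta_2=\zeta_1$. Otherwise let $\zeta_2$ be the point of $\Gamma$ where $q=\kappa^2$. In both cases $S(\zeta_1)\le S(\zeta_2)$.

On the horizontal ray from $\zeta_2$ to $+\infty$, Eq. (10) gives $|q|\le\kappa^2$, so
$$
\partial_x^2|\psi|^2=2|\psi'|^2+2(\kappa^2-\operatorname{Re}q)|\psi|^2\ge0. \tag{12}
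$$
Since $|\psi|^2\to0$, it is nonincreasing on the ray. Also $\beta$ increases from $0$ to $\infty$ there, and $\beta_x$ increases. Thus $g=|q||\psi|^2/\beta_x$ is a positive, integrable, strictly decreasing function of $\beta$. Equation (6) now gives
$$
S(\zeta_2)=-\int_0^\infty g\sin\beta\,d\beta=-\sum_{j\ge0}\int_0^\pi\big[g(\beta+2\pi j)-g(\beta+2\pi j+\pi)\big]\sin\beta\,d\beta<0.\qquad\square
$$

Suppose that, for some $k\in\partial Q$, inequality (11) holds at the point $iy_0$ for all admissible solutions. Applying it to $\psi_+$, or to $\chi_{y_0}$ when $k>0$, we obtain
$$
\psi_-(iy_0,k)\ne0,\qquad\text{and}\qquad|\psi_+(iy_0,k)|<|\psi_-(iy_0,k)|\ \text{ if }k>0. \tag{13}
$$
The last inequality is opposite to the one in Eq. (9).

## LINEAR MODES

We combine the two inequalities in the meromorphic function
$$
\Theta(k)=\frac{\psi_+(iy_0,k)\,\psi_-(0,k)}{\psi_-(iy_0,k)\,\psi_+(0,k)}=1+\frac{D(k)\,\varphi(iy_0,k)}{\psi_-(iy_0,k)\,\psi_+(0,k)}. \tag{14}
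$$
The second form holds because $\psi_+(\zeta)\psi_-(0)-\psi_-(\zeta)\psi_+(0)=D\varphi(\zeta)$. By symmetry, $|\Theta|=1$ on the imaginary $k$-axis. By Eq. (4), $\Theta=e^{-2ky_0}(1+O(1/k))$ as $k\to\infty$ in $Q$.

Now let $a\ge\sqrt2$. Then $iy_0\in\Gamma$, so Eq. (13) holds on all of $\partial Q$. Keep $a$ fixed and decrease $W_0$ towards zero. The function $e^{-ky_0}\psi_-(iy_0,k)$ never vanishes on $\partial Q$. By Eq. (4), it tends to $1$ at infinity uniformly during this deformation, and it has no zeros in $Q$ when $W_0$ is small. The argument principle gives
$$
\psi_-(iy_0,k)\ne0\qquad(k\in Q,\ a\ge\sqrt2). \tag{15}
$$

By Eqs. (8) and (15), $\Theta$ is analytic on $Q$. By Eqs. (9) and (13), $|\Theta|<1$ for $k>0$. The maximum principle then gives $|\Theta|<1$ at every point of $Q$ with $\operatorname{Re}k>0$. But $\Theta=1$ at a zero of $D$. All zeros of $D$ in $Q$ are therefore imaginary.

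Let $k_0$ be such a zero. If it were multiple, Eq. (14) would give $\Theta=1+\gamma(k-k_0)^n+\dots$ with $\gamma\ne0$ and $n\ge2$. For $k_0\ne0$, this makes $|\Theta|>1$ in some direction with $\operatorname{Re}k>0$, which is impossible. For $k_0=0$, it contradicts the bound $|\Theta(k)|\le1-ck$, which Eqs. (9) and (13) give for small $k>0$. We have proved the following.

**Theorem 1.** *Every point with $0<W_0\le V_0/\sqrt2$ is regular. The spectrum is real, every eigenvalue is algebraically simple, and there are no spectral singularities.*

## $\mathcal{PT}$-BREAKING POINT

To pass beyond $W_0=V_0/\sqrt2$, we need a convergence lemma for rescaled equations $u''=(P(X)-\lambda)u$. We call a nonzero solution *decaying* at one end if $u$ and $u'$ are square integrable there.

**Lemma 2.** *Let continuous functions $P_n$ converge to $P$ locally uniformly on $\mathbb R$. Suppose there are constants $\omega_\pm$ with $\operatorname{Re}\omega_\pm>0$ such that*
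$$
\lim_{R\to\infty}\ \liminf_{n\to\infty}\ \inf_{\pm X\ge R}\operatorname{Re}(\omega_\pm P_n(X))=+\infty. \tag{16}
$$
*Let $u_{n,\pm}$ and $u_\pm$ be solutions for $P_n$ and $P$ that decay at $\pm\infty$ and are analytic in $\lambda$ on a closed disc. After multiplication by nonvanishing analytic functions of $\lambda$, the Cauchy data of $u_{n,\pm}$ at $X=0$ converge to those of $u_\pm$, uniformly on the disc.*

*Proof.* Choose $R$ so that $\operatorname{Re}[\omega_+(P_n-\lambda)]\ge\operatorname{Re}\omega_+$ for $X\ge R$, large $n$, and $\lambda$ in the disc. For $u=u_{n,+}$ or $u_+$, integration by parts gives
$$
\operatorname{Re}\omega_+\int_R^\infty(|u'|^2+|u|^2)\,dX\le|\omega_+u(R)u'(R)|.
$$
Thus $u(R)\ne0$. Take any $\lambda_n\to\lambda$ and normalize the Cauchy data of $u_{n,+}$ at $R$ to unit length. By Fatou's lemma, every subsequential limit is a decaying solution of the limit equation. Its Wronskian with $u_+$ is constant and integrable, hence zero. So $u_{n,+}'(R)/u_{n,+}(R)\to u_+'(R)/u_+(R)$ uniformly, and the required factor is $u_+(R)/u_{n,+}(R)$. The other end is the same. $\square$

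By Hurwitz's theorem, the eigenvalues then converge with multiplicity on bounded sets of $\lambda$, and so do the zeros of $u_{n,\pm}(0,\lambda)$. In the applications to $\mathcal H$, bounded $\lambda$ corresponds to $E\notin[0,\infty)$ for large $n$, and $u_{n,\pm}$ are the Jost solutions on a horizontal line.

*Sharpness of $1/\sqrt2$.* Take any sequence with $W_0\to\infty$ along which $a=\sqrt2\cos\theta$ converges in $[0,\sqrt2)$. The point $\zeta_c=ie^{-i\theta}/\sqrt2$ is a critical point of $q$, and
$$
\arg q(\zeta_c)=\theta-\tfrac12\sin2\theta\longrightarrow\gamma\in(0,\pi/2].
$$
On the horizontal line through $\zeta_c$, $|q|^2$ is proportional to $(a^2/4+x^2)e^{-2x^2}$. It is maximal only at $\zeta_c$ and $-\bar\zeta_c$, where $q$ takes two different conjugate values.

Hence $G(\xi)=1-q(\zeta_c+\xi)/q(\zeta_c)$ has positive real part for real $\xi\ne0$. Also $G=(1-e^{-2i\theta})\xi^2+O(\xi^3)$ near zero, and $G\to1$ at infinity. Uniformly along the sequence,
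$$
c\min(\xi^2,1)\le\operatorname{Re}G\le|G|\le C\min(\xi^2,1).
$$

Put $\ell=|q(\zeta_c)|^{-1/4}$, $\xi=\ell X$ and $\lambda=\ell^2(E+q(\zeta_c))$. The rescaled potential $\ell^2q(\zeta_c)G(\ell X)$ satisfies Eq. (16) with $\omega_\pm=e^{-i(\gamma-\eta)}$, for a small $\eta>0$. It converges to $\mu X^2$ with $\mu\ne0$ and $0<\arg\mu\le\pi/2$. This limit has the eigenvalue $\sqrt\mu$, with eigenfunction $e^{-\sqrt\mu X^2/2}$. By Lemma 2, $\mathcal H$ has an eigenvalue $-q(\zeta_c)+O(W_0^{1/2})$, which is eventually non-real. Since the sequence was arbitrary, we obtain the following.

**Theorem 2.** *For every $a_0\in[0,\sqrt2)$ there is $W_1$ such that $\mathcal H$ has non-real eigenvalues whenever $W_0\ge W_1$ and $0\le V_0\le a_0W_0$. Consequently, a ratio $W_0/V_0$ gives real spectrum at all depths if and only if it is at most $1/\sqrt2$.*

In particular, the criterion $W_0<V_0$ of [4] fails for deep wells.

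*The cubic oscillator.* The transition near $a=\sqrt2$ is governed by
$$
L_\alpha=-\partial_X^2+i(X^3-\alpha X),\qquad\alpha_*=\inf\{\alpha\ge0:\ L_\alpha\text{ has a non-real eigenvalue}\}.
$$
We use two published results.

- The equation $L_\alpha u=\lambda u$ has nonzero solutions $u_\pm$, entire in $X,\lambda,\alpha$, which decay faster than any exponential in closed subsectors of $|\arg(\pm X)\pm\pi/10|<\pi/5$, locally uniformly in the parameters. The function $u_+(0,\lambda)$ has order $5/6$ in $\lambda$ [13].
- The eigenvalues of $L_0$ are real [8,9] and algebraically simple (a result of Trinh; see [10, Theorem 1]).

We also need the next lemma. Parts (i) and (ii) are close to results in [14], and we include direct proofs.

**Lemma 3.**

(i) *$\alpha_*<\infty$.*

(ii) *If $L_{\alpha_0}$, with $\alpha_0$ real, has a multiple real eigenvalue, then $L_\alpha$ has non-real eigenvalues for real $\alpha$ arbitrarily close to $\alpha_0$.*

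(iii) *$u_+(0,\lambda)$ has infinitely many zeros. Their arguments tend to $\pi/5$ as $|\lambda|\to\infty$, uniformly for bounded $\alpha$.*

*Proof.* (i) Put $X_0=\sqrt{\alpha/3}$, $\ell=(3X_0)^{-1/4}$ and $X=X_0+\ell e^{i\pi/20}r$ with $r$ real. The ends of this line lie in the two sectors of decay. After the constant $-2iX_0^3$ is removed, the rescaled potential is $e^{7\pi i/10}r^2+\ell^5e^{3\pi i/4}r^3$. As $\alpha\to\infty$, Lemma 2 applies with $\omega_+=e^{-3\pi i/8}$ and $\omega_-=e^{-9\pi i/40}$. It gives the non-real eigenvalue $-2iX_0^3+O(X_0^{1/2})$.

(ii) Let $\Delta(\lambda,\alpha)$ be the Wronskian of $u_\pm$. At a zero with eigenfunction $u$, the derivatives $\Delta_\lambda$ and $\Delta_\alpha$ are nonzero multiples of $\int u^2$ and $\int Xu^2$. With $F=i(X^3-\alpha X)-\lambda$, we have $(u^2)'''=4F(u^2)'+2F'u^2$. Therefore
$$
\int_{\mathbb R}\big[4F(X^n)'+2F'X^n-(X^n)'''\big]u^2\,dX=0\qquad(n\ge0).
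$$
The bracket has degree exactly $n+2$. If $\int u^2=\int Xu^2=0$, all moments of $u^2$ would vanish. Its Fourier transform is entire, so this would force $u=0$.

Thus $\Delta_\alpha\ne0$ at a multiple eigenvalue $\lambda_0$. Locally $\Delta=0$ reads $\alpha-\alpha_0=\gamma(\lambda-\lambda_0)^n+\dots$ with $\gamma\ne0$ and $n\ge2$. This has non-real roots for at least one sign of $\alpha-\alpha_0$.

(iii) An entire function of non-integer order has infinitely many zeros. At a zero, integrate by parts on the ray $X=e^{-i\pi/10}r$, $r>0$, with $\int|u|^2dr=1$. This gives
$$
\lambda=e^{i\pi/5}T-\alpha e^{2\pi i/5}\int r|u|^2dr,\qquad T=\int(|u_r|^2+r^3|u|^2)\,dr.
$$
The claim follows from Hölder's inequality $\int r|u|^2dr\le T^{1/3}$. $\square$

*The transition region.* Write $a=\sqrt2-\delta$ with small $\delta\ge0$, so that $y_0=1/\sqrt2-\delta$. Define
$$
\Lambda=q(iy_0)=\frac{W_0e^{y_0^2}}{\sqrt2},\qquad h^{-5}=\frac{2\sqrt2}{3}\Lambda,\qquad\alpha=\frac{3\delta}{\sqrt2\,h^2}. \tag{17}
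$$
We use $(h,\alpha)$ as parameters, with $h\to0$ and $0\le\alpha\le A$ for a fixed $A$. Put $\zeta=iy_0+\xi$, $\xi=hX$ and $\lambda=h^2(E+\Lambda)$. The rescaled potential is
$$
P=\frac{3}{2\sqrt2\,h^3}\big(1-\rho e^{-i\beta}\big),\qquad\rho=\sqrt{1+2\xi^2}\,e^{-\xi^2},\qquad\beta=\sqrt2\xi-\arctan(\sqrt2\xi)-2\delta\xi.
$$
Taylor expansion gives $P=i(X^3-\alpha X)+O(h)$ on bounded sets of complex $X$.

We check Eq. (16) with $\omega_\pm=1\mp i$. By symmetry it suffices to treat $X>0$, where $\rho\le1$ and so $\operatorname{Re}P\ge0$.

- If $X$ is large and $\xi\le1$, then $2\delta\xi\le A\xi^3/X^2$. Thus $c\xi^3\le\beta<\pi/2$ and $\operatorname{Im}P\ge cX^3$.
- If $\xi\ge1$, then $\rho\le\sqrt3/e<1/\sqrt2$. Thus $\operatorname{Re}P+\operatorname{Im}P\ge ch^{-3}$.

Lemma 2 therefore describes the eigenvalues with bounded $\lambda$. The next lemma shows that the others are real.

**Lemma 4.** *Let $h_n\to0$, and let $\alpha_n\ge0$ converge. Any sequence $\lambda_n$ of rescaled non-real eigenvalues is bounded.*

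*Proof.* Fix $A\ge\sup\alpha_n$. The map $k\mapsto\lambda$ takes $Q$ onto the closed upper half-plane. We regard $\Theta$ and $\psi_\pm(iy_0)$ as functions of $\lambda$.

*Step 1: Eq. (13) holds for real $\lambda\ge M_1$, with $M_1$ depending only on $A$.* At height $y=y_0-h$, the initial slope of $\beta$ in Eq. (10) is $O(h^2)$, while its cubic coefficient is bounded below. Hence $s(y_0-h)\le Ch$. In the variable $X$, we go from this point of $\Gamma$ horizontally to $-i$, and then vertically to $0$. On this path $|P|\le C$.

For an admissible solution $u$ and large $\lambda$, put $N=|u'|^2+\lambda|u|^2$. On the horizontal segment, $dN/dX=2\operatorname{Re}(Pu\bar u')$, so $N\le CN(-i)$. By Eq. (6), the rescaled flow changes there by at most $CN(-i)/\lambda$.

On the vertical segment, $|dN|\le C\sqrt\lambda\,N|dX|$, and the flow decreases at a rate of at least $N/2$. It therefore drops by at least $cN(-i)/\sqrt\lambda$. For large $\lambda$ the drop dominates, so inequality (11) extends to $iy_0$, and Eq. (13) follows.

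For small $h$ we have $h^2\Lambda\ge M_1$, so this covers all $k\ge0$. Thus $\Theta$ has no poles on the real $\lambda$-axis and satisfies $|\Theta|\le1$ there.

*Step 2: the poles of $\Theta$ stay bounded.* For $\lambda\le0$, we have $\kappa^2=-E\ge\Lambda\ge|q|$ on the horizontal ray from $iy_0$. Equation (12) shows that $|\psi_+|$ is nonincreasing there, so $|\psi_-(iy_0)|=|\psi_+(iy_0)|\ne0$.

The zeros of $u_-(0,\lambda)$ are the conjugates of those of $u_+(0,\lambda)$. By Lemma 3(iii), we can choose $M>M_1$ so that $u_-(0,\lambda)\ne0$ in
$$
\Omega=\{\operatorname{Im}\lambda\ge0,\ |\lambda|\ge M\}
$$
for all $\alpha\in[0,A]$. Lemma 2 and compactness show that $\psi_-(iy_0)\ne0$ on the semicircle $|\lambda|=M$, for small $h$ and all these $\alpha$.

So, for fixed small $h$, $\psi_-(iy_0)$ has no zeros on $\partial\Omega$ as $\alpha$ runs over $[0,A]$. By Eq. (4) it has none near infinity. At $\alpha=0$ it has none in $\Omega$, by Eq. (15). The argument principle shows that it has none in $\Omega$ for any $\alpha\in[0,A]$.

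By Eq. (8), the poles $p_j$ of $\Theta$ in the upper half-plane therefore satisfy $|p_j|<M$. By Hurwitz's theorem, their number, counted with multiplicity, is bounded along the sequence by some $J$.

*Step 3: one zero outweighs the poles.* At $\alpha=\lim\alpha_n$, choose a zero $w$ of $u_+(0,\lambda)$ with $\operatorname{Im}w>(J+1)M$. By Lemma 2, $\psi_+(iy_0)$ has zeros $w_n\to w$. These lie in $\Omega$, so they are zeros of $\Theta$. With $B_p(\lambda)=(\lambda-p)/(\lambda-\bar p)$, the maximum principle applied to $\Theta\prod_jB_{p_j}/B_{w_n}$ gives
$$
|\Theta|\prod_j|B_{p_j}|\le|B_{w_n}|.
$$
Suppose that $|\lambda_n|\to\infty$ along a subsequence. We may take $\operatorname{Im}\lambda_n>0$, and then $\Theta(\lambda_n)=1$. Hence $1-|B_{w_n}|^2\le\sum_j(1-|B_{p_j}|^2)$ at $\lambda_n$. Since $1-|B_p|^2=4\operatorname{Im}p\,\operatorname{Im}\lambda/|\lambda-\bar p|^2$, this says
$$
\frac{\operatorname{Im}w_n}{|\lambda_n-\bar w_n|^2}\le\sum_j\frac{\operatorname{Im}p_j}{|\lambda_n-\bar p_j|^2}.
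$$
Multiplying by $|\lambda_n|^2$ and taking the limit gives $\operatorname{Im}w\le JM$, a contradiction. $\square$

*The law of the breaking point.* Suppose that $\mathcal H$ has non-real eigenvalues along a sequence with $h_n\to0$ and $0\le\alpha_n\to\alpha$. By Lemmas 4 and 2, a subsequence of the conjugate pairs converges either to a non-real pair of $L_\alpha$ or to a multiple real eigenvalue. Neither is possible for $L_0$. Together with Lemma 3(ii), this gives
$$
\alpha>0\qquad\text{and}\qquad\alpha\ge\alpha_*. \tag{18}
$$
Conversely, if $L_\alpha$ has a non-real eigenvalue, Lemma 2 gives one for $\mathcal H$ whenever the parameters are close enough to $(0,\alpha)$. In particular $\alpha_*>0$. Otherwise a diagonal sequence with $h_n,\alpha_n\to0$ would contradict Eq. (18).

Now put $W_0=V_0/\sqrt2+\tau V_0^{3/5}$, with $\tau\ge0$ bounded and $V_0\to\infty$. Equation (17) gives
$$
\delta=(2+o(1))\tau V_0^{-2/5},\qquad h^{-5}\sim\frac{\sqrt{2e}}3V_0,\qquad\alpha=(K+o(1))\tau,\qquad K=2^{7/10}3^{3/5}e^{1/5}.
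$$
Theorem 1 and Eq. (18) show that the lower limit of $(W_c-V_0/\sqrt2)V_0^{-3/5}$ is at least $\alpha_*/K$. The converse statement shows that the upper limit is at most $\alpha_*/K$.

On a bounded range of $V_0$, Theorem 2 bounds $W_c$ above. The corresponding closed segment of the line $W_0=V_0/\sqrt2$, including the origin, consists of regular points. Since regularity is open, $W_c-V_0/\sqrt2$ has a positive lower bound on that range. We have proved the following.

**Theorem 3.** *The constant $\alpha_*$ is positive and finite, and*
$$
W_c(V_0)=\frac{V_0}{\sqrt2}+(C_*+o(1))\,V_0^{3/5}\quad(V_0\to\infty),\qquad C_*=\frac{\alpha_*}{2^{7/10}\,3^{3/5}\,e^{1/5}}. \tag{19}
$$
*Moreover, there are absolute constants $c,C>0$ such that, for all $V_0\ge0$,*
$$
c(1+V_0)^{3/5}\le W_c(V_0)-\frac{V_0}{\sqrt2}\le C(1+V_0)^{3/5}. \tag{20}
$$

Ramond's result [11] that $L_\alpha$ has real spectrum for $\alpha<2.4364$ gives $C_*>0.63$. Published computations place the first level crossing of $L_\alpha$, found by Delabaere and Trinh [15], at $\alpha\approx2.6118$ [16], which corresponds to $C_*\approx0.68$. Neither number is used in the proofs.

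*Comparison with the variational approach.* For deep wells, Ref. [5] estimates $W_c^2$ by maximizing
$$
2w^{-8}(2w^2+1)^{3/2}\big[V_0w^4(w^2+1)^{1/2}-(w^2+1)^2\big]
$$
over the beam width $w$. The maximum lies at $w^4\sim2/V_0$ and gives the estimate $V_0/\sqrt2+V_0^{1/2}+O(1)$ for $W_c$. By Eq. (19), its leading term is exact, but the true exponent of the correction is $3/5$.

For shallow wells, Ref. [5] proposes the value $2^{5/4}\sqrt{V_0}$, whereas Eq. (20) gives $W_c\ge c$. The proposed value marks a different event. Near $V_0=W_0=0$, the function $D$ has a single zero $i\kappa$ near the origin and no other zeros in $\operatorname{Im}k\ge0$. Here $\kappa$ is real and has the sign of $D(0)$. Since $D$ is even in $W_0$, one iteration of Eq. (3), as in Simon's weak-coupling expansion [17], gives
$$
D(0)=\int q-\frac12\iint q(x)|x-x'|q(x')\,dx\,dx'+\dots=\sqrt\pi\Big(V_0-\frac{W_0^2}{4\sqrt2}\Big)+O(V_0^2+W_0^4).
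$$
The only guided mode is therefore cut off at $W_0=2^{5/4}\sqrt{V_0}\,(1+O(V_0))$. The spectrum is real on both sides of this cutoff.

## SOLITONS

For $\sigma=\pm1$, a soliton $U=u(x)e^{ibz}$ solves $(\mathcal H+b)u-\sigma|u|^2u=0$. Restrict to functions with $u(-x)=\overline{u(x)}$. The left side is then a smooth map between real subspaces of $H^2(\mathbb R)$ and $L^2(\mathbb R)$, whose complexifications are the full spaces.

Let $0<W_0\le V_0/\sqrt2$, and let $-b_0$ be any eigenvalue. By Theorem 1, the restriction of $\mathcal H+b_0$ has a one-dimensional kernel and a range of codimension one, and the kernel is not contained in the range. These are the hypotheses of the Crandall–Rabinowitz theorem [18]. Hence, at every depth and for both signs of $\sigma$, each linear mode generates a smooth local branch of $\mathcal{PT}$-symmetric solitons with real $b$.

This mechanism is known for simple real eigenvalues [19], and Theorem 1 verifies that hypothesis for all modes. We do not address the stability of the solitons.

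## CONCLUSION

Two power-flow inequalities and the maximum principle show that the Gaussian $\mathcal{PT}$ potential has real spectrum at all depths exactly when $|W_0|/V_0\le1/\sqrt2$. The breaking point exceeds $V_0/\sqrt2$ by an amount comparable to $(1+V_0)^{3/5}$ at every depth, and the cubic oscillator determines the limiting coefficient. The variational estimate has the correct leading term for deep wells. For shallow wells it locates the cutoff of the guided mode, which occurs before any non-real eigenvalue appears.
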